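# Exact aging in highly disordered spin glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** After a quench, the autocorrelation of a spin glass depends on the age of the sample. In short-range models its scaling form is known mainly from simulations and phenomenological theories. We derive it rigorously for single-spin-flip dynamics of the Edwards-Anderson model on the infinite lattice, in every dimension, in the limit of very broadly distributed couplings. It is the ratio of the densities of frozen bonds at the two times. An exponential tail of the couplings gives $t/t_w$ scaling with an exponent linear in temperature, whereas a power-law tail gives the logarithmic scaling of droplet theory. We prove the Fisher-Huse bounds on the autocorrelation exponent, and in two dimensions we identify it with the fractal dimension of critical percolation.

## I. Introduction

At low temperatures a disordered magnet stays out of equilibrium for as long as one can observe it. Its relaxation then depends on the waiting time $t_w$ that has elapsed since the quench [1]. For the Edwards-Anderson (EA) spin glass, Rieger [2] summarized Monte Carlo data for the autocorrelation and the correlation length by

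$$C(t,t_w)=t^{-x(T)}\Phi_T(t/t_w),\qquad \xi(t_w)\sim t_w^{\alpha(T)},\tag{1}$$

with $C\sim t^{-\lambda(T)}$ for $t\gg t_w$ and with $\alpha(T)$ roughly linear in $T$. The droplet theory of Fisher and Huse [3] predicts a function of $\ln t/\ln t_w$ instead. It also predicts $C\sim[\xi(t_w)/\xi(t)]^{\lambda_{\rm FH}}$ with $d/2\le\lambda_{\rm FH}\le d$.

Later simulations have reached much longer times [4], and renormalization schemes describe aging by the successive release of slow degrees of freedom [5]. Gauge symmetry relates different protocols to each other without determining $C$ [6]. Aging functions have been proved for mean-field models [7] and for one-dimensional systems with random rates [8]. We know of no such result for the single-spin-flip dynamics of a nearest-neighbor Ising spin glass in $d\ge2$.

Here we obtain one in the highly disordered limit. Newman and Stein, and Cieplak, Maritan and Banavar, introduced this limit to study ground states and connected it with invasion percolation [9]. We use their construction, stopped at the bonds that are still frozen at the time of observation. We take the infinite-volume limit first, so every finite region is continually disturbed by its surroundings. Controlling these disturbances is the main part of the proof.

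## II. Aging in highly disordered spin glasses

Consider Ising spins on $\mathbb Z^d$, $d\ge1$, with

$$H=-\sum_{e=\langle xy\rangle}J_eS_xS_y,\qquad J_e=\pm f_K(U_e).$$

The *ranks* $U_e$ are independent and uniform on $(0,1)$. The signs are independent and symmetric, although the proofs work for any signs. The function $f_K>0$ is continuous and strictly decreasing, so strong bonds have small rank. Its inverse is the tail $\rho(J)=\mathbb P(|J_e|>J)$.

The parameter $K\to\infty$ controls the disorder, and the temperature $T$ may depend on it. We fix $\varepsilon\in[0,1)$ and assume that for all $0<u<v<1$

$$\limsup_{K\to\infty}\frac{f_K(v)}{f_K(u)}<1,\qquad \frac{f_K(v)}{f_K(u)}\to0\ \text{ if }v>\varepsilon,\qquad \frac{T}{f_K(v)}\to0 .\tag{2}$$

The case $\varepsilon=0$ is the highly disordered limit of [9]. For $\varepsilon>0$ the strongest fraction $\varepsilon$ of the bonds may have an ordinary distribution.

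Initially the spins are independent fair signs. Each site has a Poisson clock of rate one. When it rings, the spin flips with probability $\min\{1,e^{-\Delta E/T}\}$ (Metropolis) or $1/(1+e^{\Delta E/T})$ (heat bath), where $\Delta E$ is the energy change. As in [2] we study

$$C(t,t_w)=[\langle S_0(t+t_w)S_0(t_w)\rangle]_{av},\qquad G(r,t_w)=[\langle S_0(t_w)S_r(t_w)\rangle^2]_{av}.$$

The angular brackets average over initial conditions and thermal noise, and the square brackets over the disorder.

Breaking a bond takes a time of about $e^{2|J|/T}$. We therefore say that a $K$-dependent time $t$ has *level* $u\in(0,1)$ if

$$\rho\big(\tfrac T2\ln t\big)\to u .$$

Below, $c,c'$ are positive constants that depend only on $d$ and may change from line to line.

**Theorem 1.** *If $t_w$ and $t+t_w$ have levels $u_w$ and $u$, then*

$$\limsup_{K\to\infty}\Big|C(t,t_w)-\frac{u}{u_w}\Big|\le c\Big(u_w+\frac{\varepsilon^2}{u}\Big).\tag{3}$$

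The error vanishes in the aging regime, where frozen bonds are rare, provided $\varepsilon^2\ll u$. A ratio of this kind also occurs in the extremal aging of trap-like dynamics [10]. Two examples show how the tail of the couplings selects the scaling variable.

*Power-law tail.* Take $f_K(u)=u^{-K}$ and any fixed $T>0$. Then (2) holds with $\varepsilon=0$, and up to an error $O(u_w)$

$$C(t,t_w)\simeq\Big[\frac{\ln t_w}{\ln(t+t_w)}\Big]^{1/K}.$$

This has the scaling variable of droplet theory.

*Exponential tail.* With probability $\varepsilon$ let $|J_e|$ be exponential with mean one. Otherwise let it be the $K$-th power of a uniform variable on $(0,1)$. Then $f_K(u)\to\ln(\varepsilon/u)$ for $u\le\varepsilon$, and $f_K(u)^{1/K}\to(1-u)/(1-\varepsilon)$ for $u>\varepsilon$. Hence (2) holds if $T^{1/K}\to0$. A time with $\frac T2\ln t\to\gamma>0$ has level $\varepsilon e^{-\gamma}$, so

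$$C(t,t_w)=(1+t/t_w)^{-T/2}+O\big(\varepsilon\,(t+t_w)^{T/2}\big).\tag{4}$$

This is (1) with $x(T)=0$ and $\lambda(T)=T/2$. The range of $T\ln t$ over which it holds grows without bound as $\varepsilon\to0$.

We turn to the domains. Call a bond of rank below $u$ a *pin*, and call its two ends *pinned*. The *invasion* from $x$ starts at $x_0=x$. At step $k$ it takes the strongest bond $e_k$ leaving $\{x_0,\dots,x_{k-1}\}$ and adds its outer end $x_k$. It stops at the first pinned site $z=x_N$. The strongest pin at $z$ is the *root* $b_u(x)$, and a *domain* is the set of sites with a given root. Put

$$g_u(r)=\mathbb P\big(b_u(0)=b_u(r)\big),\qquad V(u)=\sum_r g_u(r).$$

Thus $V(u)$ is the mean volume of the domain of the origin. In $d=2$, let $\pi(n)$ be the probability that the origin is connected to distance $n$ in critical bond percolation. Let $L=L(u)$ be the least $n$ with $n^2\pi(n)\ge1/u$.

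**Theorem 2.**

*(a) If $t_w$ has level $u$, then $\limsup_K|G(r,t_w)-g_u(r)|\le c(u+\varepsilon^2/u)$ for every $r$.*

*(b) In every dimension, $1/(du)\le V(u)\le4d^2/u^2$.*

*(c) If $d=2$ and $u<1/2$, then $1-g_u(r)\le c'(|r|/L)^c$ and $g_u(r)\le c'(L/|r|)^c$.*

In terms of the length $\ell=V^{1/d}$, part (b) says $c\,\ell^{-d}\le u\le c'\ell^{-d/2}$. Since (3) makes $C$ proportional to $u$, these are the two Fisher-Huse bounds.

In $d=2$, define $\xi$ as the least distance along an axis at which $G\le1/2$. If $u+\varepsilon^2/u$ is small, (a) and (c) give $\xi\asymp L(u)$ for large $K$, where $\asymp$ means equality up to constant factors. Whenever the error in (3) is small compared with $u/u_w$, it follows that

$$C(t,t_w)\asymp\frac{\xi(t_w)^2\,\pi(\xi(t_w))}{\xi(t+t_w)^2\,\pi(\xi(t+t_w))}.\tag{5}$$

So $\lambda_{\rm FH}$ is two minus the one-arm exponent, which is the fractal dimension of critical percolation. The bounds $cn^{-1/6}\le\pi(n)\le c'n^{-c}$ [11,12] confine it to $[11/6,2)$.

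The one-arm exponent $5/48$ is proved for site percolation on the triangular lattice [13] and is expected to be universal. With this value, $\lambda_{\rm FH}=91/48$, and the exponential tail gives algebraic growth with $\alpha(T)=24T/91$.

The results also cover temperature cycles. Consider a fixed number of stages with durations $t_i$ and temperatures $T_i$ obeying (2). Both theorems remain true if the level at the end of a stage is defined by $\max_i\frac{T_i}2\ln t_i$, taken over the stages completed so far. A cycle that does not raise this maximum leaves the spins unchanged, up to the errors above. In particular there is no rejuvenation in this limit.

## III. Frozen bonds

Reveal the ranks of all bonds at a site when that site is invaded. In order of appearance these ranks are independent and uniform. Since $k$ sites touch at least $dk$ bonds,

$$\mathbb P(N\ge k)\le(1-u)^{dk},\qquad \mathbb E(N+1)\le1/u .\tag{6}$$

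Put $a=\max(u,\varepsilon)$. We call $x$ *$u$-good* if no site within graph distance one of $\{x_0,\dots,x_N\}$ has two bonds of rank below $a$.

Suppose that a site $y$ first comes within distance one of the invasion at step $k\le N$. This event is determined by the bonds at $x_0,\dots,x_{k-1}$, none of which touches $y$. Therefore

$$\mathbb P(x\text{ is not }u\text{-good})\le(2d+1)\binom{2d}{2}a^2\,\mathbb E(N+1)\le c(u+\varepsilon^2/u).\tag{7}$$

For a root $b=\langle zz'\rangle$ consider the following *auxiliary rule*: at a ring of its clock, $S_z$ or $S_{z'}$ flips if and only if $b$ is unsatisfied. After the first ring $\theta$ at either site, both spins keep their values forever. Call these values $\zeta_z$ and $\zeta_{z'}$.

For given disorder they depend only on the initial spins and clocks at $z$ and $z'$. Each is a fair sign, and the values for disjoint bonds are independent. Let $S^*$ be the configuration on $\{x_0,\dots,x_N\}$ that has $S^*_z=\zeta_z$ and satisfies all invaded bonds.

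**Proposition.** *Fix the signs and the ranks, the latter distinct and different from $u$ and $\varepsilon$. If $x$ is $u$-good and $t$ has level $u$, then $S(t)=S^*$ on $\{x_0,\dots,x_N\}$ with probability tending to one as $K\to\infty$.*

We prove this in Section IV and first draw the consequences.

**Proof of Theorem 1.** Suppose the origin is both $u$-good and $u_w$-good. If $b_{u_w}(0)$ has rank below $u$, the two invasions coincide. The Proposition then gives $\langle S_0(t+t_w)S_0(t_w)\rangle\to1$.

Otherwise the two roots are different, and by $u_w$-goodness they are disjoint. Their signs $\zeta$ are independent, so the correlation tends to zero.

The first revealed rank below $u_w$ is uniform on $(0,u_w)$. It is therefore below $u$ with probability exactly $u/u_w$, and for a $u_w$-good origin it is the rank of $b_{u_w}(0)$. Dominated convergence and (7) give (3). ∎

**Proof of Theorem 2(a).** If $0$ and $r$ are $u$-good, their roots are equal or disjoint. By the Proposition, $\langle S_0S_r\rangle^2$ tends to one in the first case and to zero in the second. Now apply (7). ∎

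## IV. Relaxation in a fluctuating environment

The spins in a finite region do not form a reversible Markov chain, because the boundary spins keep changing. We first show that a chain close to a reversible one cannot exceed its equilibrium weights by much. This is a stability question of the type studied in [14], and the proof uses the cycle idea of Freidlin and Wentzell [15].

Let $\Omega$ be a connected graph with at most $M$ vertices. Let $\mu$ be a positive probability on it, and let $\omega(\sigma,\sigma')>0$ be symmetric edge weights. Consider a Markov chain that jumps along edges, with time-dependent rates obeying

$$\kappa^{-1}\omega(\sigma,\sigma')\le\mu(\sigma)Q_s(\sigma,\sigma')\le\kappa\,\omega(\sigma,\sigma'),\qquad\kappa\ge2.\tag{8}$$

Write $p_s$ for its law at time $s$.

**Lemma 1.** *Suppose every $\sigma\in D\subsetneq\Omega$ is joined to $\Omega\setminus D$ by a path on which $\omega\ge\mu(\sigma)/\Theta$. Put $\tau=M(2\kappa^2)^M\Theta$. From any state and any starting time, the chain stays in $D$ for a duration $s$ with probability at most $2^{-\lfloor s/2\tau\rfloor}$.*

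**Proof.** Let $\vartheta(\sigma)$ be the mean time spent at $\sigma$ before leaving $D$. It is finite because the rates are bounded above and below. Put $\phi=\vartheta/\mu$, which vanishes outside $D$, and put $q=2\kappa^2$.

Fix $\sigma$ with $\phi(\sigma)>0$. One of the $M$ intervals $[\phi(\sigma)q^{-k-1},\phi(\sigma)q^{-k})$, $0\le k<M$, contains no value of $\phi$. Let $l$ be its upper end and set $B=\{\phi\ge l\}$. Then $\sigma\in B\subset D$, and $\phi<l/q$ outside $B$.

On an edge leaving $B$, the mean number of outward jumps minus inward jumps, up to the exit from $D$, is at least

$$\omega\,(l/\kappa-\kappa l/q)=\omega l/(2\kappa).$$

The sum over all such edges is at most one. The path from $\sigma$ contains such an edge, so $l\le2\kappa\Theta/\mu(\sigma)$ and $\vartheta(\sigma)\le q^M\Theta$. The mean exit time is thus at most $\tau$. Apply Markov's inequality on successive intervals of length $2\tau$. ∎

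**Lemma 2.** *There is a number $A$, depending only on $M$, with the following properties. Let $\sigma^0$ maximize $\mu$.*

*(a) If $p_0\le M\mu$, then $p_s\le\kappa^A\mu$ for all $s\ge0$.*

*(b) Suppose the hypothesis of Lemma 1 holds for $D=\Omega\setminus\{\sigma^0\}$. Then for any $p_0$ we have $p_s\le2\kappa^A\mu$ for all $s\ge2\tau(1+\log_2(1/\min\mu))$.*

**Proof.** (a) Put $R(\sigma)=\sup_sp_s(\sigma)/\mu(\sigma)$ and $X=\ln\max R$. If the claim fails, there is a sequence of chains with $\ln\kappa=o(X)$, and hence $X\to\infty$.

Pass to a subsequence on which the graph is fixed, as are the orderings of the values of $\mu$, $\omega$ and $R$. We may also assume that all the numbers $X^{-1}\ln R(\sigma)$ and $X^{-1}\ln(\omega(e)/\omega(e'))$ converge in $[-\infty,\infty]$.

Let $B$ be the set of states with $X^{-1}\ln R\to1$. It is not empty, and it excludes $\sigma^0$ because $R(\sigma^0)\le M$. Among the edges leaving $B$ choose one of largest weight $\omega_*$, and let $\sigma_*$ be its end in $B$. Call an edge *fast* if $\lim X^{-1}\ln(\omega/\omega_*)\ge0$. Let $D$ consist of the states joined to $\sigma_*$ by fast edges within $B$.

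Consider an edge from $\sigma\notin D$ into $D$. If $\sigma\notin B$, its weight is at most $\omega_*$. If $\sigma\in B$, the edge is not fast. In both cases $R(\sigma)\,\omega\le\omega_*e^{(1-\delta)X}$ eventually, for some fixed $\delta\in(0,1)$. The probability current into $D$ is therefore at most $M^2\kappa\,\omega_*e^{(1-\delta)X}$ at all times.

Every state of $D$ can leave $D$ through fast edges. So Lemma 1 applies with $\Theta=\mu(D)e^{o(X)}/\omega_*$, and its survival bound has integral $4\tau$. Decomposing according to the last entrance into $D$ gives

$$p_s(D)\le M\mu(D)+4\tau M^2\kappa\,\omega_*e^{(1-\delta)X}\le\mu(D)\,e^{(1-\delta+o(1))X}.$$

The state of largest $\mu$ in $D$ then has $R\le e^{(1-\delta+o(1))X}$. This contradicts $D\subset B$.

(b) By Lemma 1, the probability that $\sigma^0$ has not been visited by time $s$ is at most $\min\mu$. From the first visit onward apply (a), noting that the point mass at $\sigma^0$ is at most $M\mu$. ∎

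**Proof of the Proposition.** Put $\gamma=\frac T2\ln t$. Only finitely many bonds are involved, and for these (2) gives three facts.

- **(F1)** If $e$ is weaker than $e'$ and $U_e>\varepsilon$, then $J_e=o(|J_{e'}|)$.
- **(F2)** $|J_e|/T\to\infty$.
- **(F3)** For some $\delta>0$ and all large $K$, pins have $|J_e|\ge(1+\delta)\gamma$, and other bonds have $|J_e|\le(1-\delta)\gamma$.

*Step 1: the root is frozen.* By goodness, all bonds adjacent to the root $b$ have rank above $a$. By (F1), a ring at $z$ or $z'$ deviates from the auxiliary rule with probability at most $e^{-(2-o(1))|J_b|/T}$. The mean number of rings up to time $t$ is $2e^{2\gamma/T}$. By (F3) we may thus impose the auxiliary rule at $z$ and $z'$ at a cost $o(1)$ in probability.

We condition on the history up to $\theta$ and count time from there. With probability tending to one, at least $t/2$ remains. From now on $S_z=S_z^*$ at all times, which settles the case $N=0$. All estimates below are uniform in the conditioning.

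*Step 2: ponds.* Let $k_0=0$. Let $k_j$ be the index of the weakest of the bonds $e_k$ with $k_{j-1}<k\le N$, and continue until $k_m=N$. Define

$$P_j=\{x_k:k_{j-1}\le k<k_j\},\qquad W_j=P_1\cup\dots\cup P_j,$$

$$o_j=e_{k_j},\qquad y_j=x_{k_j},\qquad h_j=|J_{o_j}|/T.$$

The *outlet* $o_j$ is the strongest bond leaving $W_j$. All later invaded bonds are stronger than $o_j$, so none of them touches $W_j$. Hence the pond $P_j$ is connected by invaded bonds, and $o_j$ joins it to $y_j$. Here $y_j\in P_{j+1}$ for $j<m$, and $y_m=z$.

The strongest outlet $o_m$ is adjacent to the root, so every outlet has rank above $\varepsilon$. By (F1), $h_j=o(h_{j+1})$, and every bond other than $o_j$ that leaves $W_j$ has strength $o(Th_j)$.

Let $H_j$ be the energy of the bonds inside $W_j$ together with $o_j$, with the spin at $y_j$ held at $S^*_{y_j}$. Define $\tilde H_j$ in the same way with $P_j$ in place of $W_j$.

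In either graph the invaded bonds form the maximal spanning tree, since invasion is Prim's algorithm. So the strongest bond across any cut is invaded. By goodness, a bond of rank below $\varepsilon$ is the strongest bond at its ends, so it too is invaded.

Now reverse $S^*$ on a nonempty set. The invaded bonds in the resulting cut become unsatisfied. By (F1), the other bonds in the cut are negligible compared with the strongest one. For large $K$, therefore, $S^*$ is the ground state of $H_j$. It is also the ground state of $\tilde H_j$, where the gap is at least $(2-o(1))Th_j$.

Let $\mu_j\propto e^{-H_j/T}$, and note that $H_{j+1}=H_j+\tilde H_{j+1}+o(Th_{j+1})$. Take a configuration $\sigma$ of $W_j$ and a configuration $\sigma'\ne S^*$ of $P_{j+1}$. Each partition function is within a factor $2^N$ of its ground-state weight, so

$$\mu_{j+1}(\sigma,\sigma')\le e^{-(2-o(1))h_{j+1}}\,\mu_j(\sigma).\tag{9}$$

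This also holds for $j=0$, with $W_0=\emptyset$ and $\mu_0=1$.

*Step 3: barriers.* Starting from any configuration of $W_j$, flip the spins that differ from $S^*$ one at a time. If both ends of a bond of rank below $\varepsilon$ must be flipped, flip them consecutively. This is possible because such bonds are disjoint.

At any moment, at most one of these bonds has higher energy than it had at the start. Together with (F1), this shows that $H_j$ never exceeds its initial value by more than $(2+o(1))J_{\max}$, where $J_{\max}$ is the largest strength in $H_j$.

No pin touches $W_j$. Put $\omega(\sigma,\sigma')=\min\{\mu_j(\sigma),\mu_j(\sigma')\}$ for configurations one flip apart. By (F3), the hypothesis of Lemma 2(b) holds with $\Theta=t^{1-\delta'}$ for some $\delta'>0$.

*Step 4: induction from the root.* Let $p^j_s$ be the law of the spins in $W_j$ at time $s$. We claim that for $j=m,m-1,\dots,1$ there are times $s_j=o(t)$ such that

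$$p^j_s\le e^{o(h_j)}\mu_j\quad\text{uniformly for }s\ge s_j .\tag{10}$$

The law $p^j_s$ obeys a master equation with currents $F_s(\sigma,\sigma')$. The current is the expectation of the rate of the flip $\sigma\to\sigma'$, restricted to the event that $W_j$ is in state $\sigma$.

Let $w=\omega(\sigma,\sigma')/\mu_j(\sigma)$, the Metropolis rate for $H_j$. When $S_{y_j}=S^*_{y_j}$, the true rate is within a factor $\kappa_0=e^{o(h_j)}\ge2$ of $w$, whatever the other spins do. Otherwise it is at most $\kappa_0e^{4h_j}w$.

For $j=m$ the second case never occurs, and we set $s_{m+1}=0$. For $j<m$ and $s\ge s_{j+1}$, combine (9) with (10) for $j+1$. The probability that $W_j$ is in state $\sigma$ while $S_{y_j}\ne S^*_{y_j}$ is at most

$$e^{-(2-o(1))h_{j+1}}\mu_j(\sigma)\le\frac{e^{-4h_j}}{2\kappa_0}\,\mu_j(\sigma).$$

For all $j$ and $s\ge s_{j+1}$ we conclude that

$$\kappa_0^{-1}p^j_s(\sigma)\,w-\tfrac12\omega\ \le\ F_s(\sigma,\sigma')\ \le\ \kappa_0\,p^j_s(\sigma)\,w+\tfrac12\omega .$$

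Since $\omega$ is symmetric, $\tilde p_s=(p_s^j+\mu_j)/2$ obeys the master equation with currents $(F_s+\omega)/2$. It is thus the law of a time-inhomogeneous Markov chain with rates $(F_s+\omega)/(p^j_s+\mu_j)$. By the last display, these rates satisfy (8) with $\kappa=2\kappa_0$.

Apply Lemma 2(b) with $M=2^N$. It gives $p^j_s\le2\tilde p_s\le4\kappa^A\mu_j$ after an additional waiting time. Because $\ln\kappa=o(\ln t)$ and $\ln(1/\min\mu_j)=O(\ln t)$, this waiting time is at most $t^{1-\delta'+o(1)}$. This proves (10).

By (9) and (10), the pond $P_j$ differs from $S^*$ at time $t$ with probability at most $e^{-(2-o(1))h_j}+o(1)$. This tends to zero by (F2). ∎

For a temperature protocol, set $\gamma=\max_i\frac{T_i}2\ln t_i$. Step 1 then holds in every stage. Steps 2–4 produce $S^*$ by the end of a stage that attains the maximum, whatever its initial state.

In each later stage, condition on the invaded sites starting in $S^*$. Then $\tilde p_0\le M\mu_j$, so Step 4 works with Lemma 2(a) and $s_j=0$. The Proposition, and with it both theorems, therefore extends to protocols.

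## V. Domain growth

**Proof of Theorem 2(b).** Let $D_i$ be the domain whose root is the bond from the origin in the $i$-th positive direction. It is empty unless this bond is a pin. Translation invariance gives

$$\sum_{i=1}^d\mathbb E|D_i|=1,\qquad\sum_{i=1}^d\mathbb E|D_i|^2=V(u).$$

The Cauchy-Schwarz inequality yields $1\le du\,V(u)$.

For the upper bound we adapt the nonintersection argument of Newman and Stein [9]. Let $\mathcal E(x)$ be the set of bonds revealed by the stopped invasion from $x$. It contains the root, and $\mathbb E|\mathcal E(x)|\le2d/u$ by (6).

The event $\mathcal E(x)=E$ depends only on the ranks in $E$. Hence $\mathcal E(0)$ and $\mathcal E(r)$ are disjoint with the same probability as independent copies of them. It follows that

$$V(u)\le\sum_r\sum_e\mathbb P(e\in\mathcal E(0))\,\mathbb P(e\in\mathcal E(r))\le(2d/u)^2 .\qquad∎$$

**Proof of Theorem 2(c).** Call a bond *open* if its rank is below $1/2$. Put $\Lambda_n=[-n,n]^2$ and $\nu(n)=n^2\pi(n)$, and let $|r|$ be the maximum norm. We use four known facts.

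1. The annulus $\Lambda_{2n}\setminus\Lambda_n$ contains an open circuit around the origin with probability at least $c$. The same holds for closed dual circuits (the RSW theorem [12]).
2. For $n'\le n$, $\pi(n)/\pi(n')\ge c(n'/n)^{1/2}$ [16].
3. The unstopped invasion from the origin has on average at most $c'\nu(n)$ sites in $\Lambda_n$ [17].
4. The number of sites of $\Lambda_{2n}$ with an open connection to distance $n$ has second moment at most $c'\nu(n)^2$ [16].

By definition, $1/u\le\nu(L)\le4/u$. Fact 2 then gives $\nu(n)\le c'(n/L)^{3/2}/u$ for $n\le L$, and $\nu(n)\ge c/u$ for $n\ge L$.

We first note that two stopped invasions that share a site have the same root. Otherwise a self-avoiding path of invaded bonds would join two different pinned sites. Its weakest bond is the strongest bond leaving some finite set of unpinned sites. The path must cross the boundary of that set a second time, through a still weaker bond, which is impossible.

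*Short distances.* We may assume that $\delta=|r|/L$ is positive and small. By fact 1, except with probability $c'\delta^c$, there is an open circuit in $\Lambda_{\delta^{2/3}L}\setminus\Lambda_{\delta L}$ and a closed dual circuit in $\Lambda_{\delta^{1/3}L}\setminus\Lambda_{\delta^{2/3}L}$.

A newly invaded site is pinned with conditional probability at most $4u$. By fact 3, the probability that the invasion from $0$ or from $r$ stops inside $\Lambda_{\delta^{1/3}L}$ is at most

$$c'u\,\nu(2\delta^{1/3}L)\le c'\delta^{1/2}.$$

In the remaining case both invasions cross the dual circuit, which requires a closed bond. But after touching the open circuit, an invasion takes no closed bond until it has covered that circuit. The two invasions therefore share a site, and $1-g_u(r)\le c'\delta^c$.

*Long distances.* For $n\ge L$, let $Y$ count the sites of $\Lambda_{2n}\setminus\Lambda_n$ that are joined, within this annulus, to an open circuit in it around the origin. The usual RSW gluing and the Harris inequality give $\mathbb EY\ge c\nu(n)$. Fact 4 gives $\mathbb EY^2\le c'\nu(n)^2$. By the Paley-Zygmund inequality, $Y\ge c/u$ with probability at least $c$.

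Given the set of open bonds, each is independently a pin with probability $2u$. So with probability at least $c$, one of these circuits is joined within the annulus to a pin, and in addition $\Lambda_{4n}\setminus\Lambda_{2n}$ contains a closed dual circuit. On this event the invasion from the origin stops inside $\Lambda_{4n}$, because it must reach the pin before taking another closed bond.

These events are independent for $n=L,4L,16L,\dots$. The stopped invasion therefore leaves $\Lambda_n$ with probability at most $c'(L/n)^c$. Applying this around both $0$ and $r$ with $n=|r|/3$ gives $g_u(r)\le c'(L/|r|)^c$. ∎

## VI. Summary

In the highly disordered EA model a typical spin follows one frozen bond, and it loses its memory when that bond is released. This determines the aging function in every dimension, with or without frustration. The tail of the couplings decides between the $t/t_w$ scaling reported in [2] and the logarithmic scaling of [3]. In two dimensions the decay of the autocorrelation with domain size is governed by critical percolation, whatever the tail.

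The disorder strength is sent to infinity at fixed level, and the relevant barriers are set by single bonds. Our results therefore do not decide whether (1) holds for Gaussian couplings at fixed temperature, where collective barriers may dominate. Equation (5) is unconditional, whereas the numerical values $91/48$ and $24T/91$ assume the universal one-arm exponent.

## References

[1] L. Lundgren, P. Svedlindh, P. Nordblad and O. Beckman, Phys. Rev. Lett. **51**, 911 (1983).

[2] H. Rieger, *Aging in disordered systems*, arXiv:cond-mat/9507047.

[3] D. S. Fisher and D. A. Huse, Phys. Rev. B **38**, 373 (1988).

[4] F. Belletti et al., Phys. Rev. Lett. **101**, 157201 (2008); H. Park and M. Pleimling, arXiv:1207.3041.

[5] D. S. Fisher, P. Le Doussal and C. Monthus, Phys. Rev. E **64**, 066107 (2001); F. Scheffler, H. Yoshino and P. Maass, arXiv:cond-mat/0303116.

[6] Y. Ozeki, arXiv:cond-mat/9612225.

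[7] G. Ben Arous, A. Bovier and J. Černý, Commun. Math. Phys. **282**, 663 (2008); V. Gayrard, Probab. Theory Relat. Fields **174**, 501 (2019).

[8] L. R. G. Fontes, M. Isopi and C. M. Newman, Ann. Probab. **30**, 579 (2002).

[9] C. M. Newman and D. L. Stein, Phys. Rev. Lett. **72**, 2286 (1994), and J. Stat. Phys. **82**, 1113 (1996); M. Cieplak, A. Maritan and J. R. Banavar, Phys. Rev. Lett. **72**, 2320 (1994).

[10] G. Ben Arous and O. Gün, Commun. Pure Appl. Math. **65**, 77 (2012).

[11] H. Duminil-Copin, I. Manolescu and V. Tassion, arXiv:2007.14707.

[12] G. Grimmett, *Percolation*, 2nd ed. (Springer, 1999), Chap. 11.

[13] G. F. Lawler, O. Schramm and W. Werner, Electron. J. Probab. **7**, no. 2 (2002).

[14] L. Saloff-Coste and J. Zúñiga, arXiv:1004.2296.

[15] M. I. Freidlin and A. D. Wentzell, *Random Perturbations of Dynamical Systems* (Springer, 1984).

[16] H. Kesten, Probab. Theory Relat. Fields **73**, 369 (1986), and Commun. Math. Phys. **109**, 109 (1987); B. G. Nguyen, J. Stat. Phys. **50**, 715 (1988).

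[17] A. A. Járai, Commun. Math. Phys. **236**, 311 (2003).
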